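\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cubature on Wiener space by linearization]{Cubature on Wiener space in
  infinite dimension by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of C.~Bayer and J.~Teichmann on the
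  high-order weak convergence of cubature on Wiener space for SPDEs. Cubature
  is exact for one nilpotent linear equation in finite dimension, and the
  rescaled derivatives of a test function solve this equation up to a small
  forcing term. Gronwall's inequality therefore replaces both the stochastic
  and the deterministic Taylor expansion. We also show directly that the
  cubature tree stays in the closure of the supports of the solution. This
  supplies a step missing from the original argument and removes the need for
  an extended support.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Consider, on a real separable Hilbert space $H$, the equation
\begin{equation}
  \label{eq:sde}
  dX^x_t = (AX^x_t + \alpha(X^x_t))\,dt + \sum_{i=1}^d \beta_i(X^x_t)\,dB^i_t,
  \qquad X^x_0 = x.
\end{equation}
Here $A$ generates a strongly continuous semigroup $S$, the vector fields
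$\alpha,\beta_1,\ldots,\beta_d$ are smooth, and $B$ is a $d$-dimensional
Brownian motion. Solutions are mild solutions in the sense of \cite{DZ}, and
the quantity to be computed is $P_Tf(x) = E(f(X^x_T))$.

Cubature on Wiener space goes back to S.~Kusuoka \cite{Kus} and to T.~Lyons
and N.~Victoir \cite{LV}. On each interval of a partition of $[0,T]$ it
replaces $B$ by finitely many weighted paths of bounded variation, which
reproduce the expected iterated Stratonovich integrals up to some degree $m$.
The result is a finite tree of deterministic evolution equations. C.~Bayer and
J.~Teichmann \cite[Theorem~4.4]{BT} carried the method over to
\eqref{eq:sde}. Their theorem, which is Theorem~\ref{thm:main} below, gives
the weak order $(m-1)/2$ for $x \in \dom(A^{\lfloor m/2\rfloor+1})$, provided
that certain derivatives of $P_tf$ are bounded on a set $\s_T(x)$ of extended
supports.

The proofs in \cite{LV} and \cite{BT} rest on a stochastic Taylor expansion.
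One finds the remainder by induction as a sum of iterated Stratonovich
integrals with random integrands, converts these into It\^o integrals, and
estimates them one by one. A second expansion, with its own remainder, treats
the cubature paths. See \cite[Section~2]{CL} for a summary, and \cite{DTV} for
a version in weighted spaces, which also uses Taylor expansions.

Our proof has no remainder formula and estimates no iterated integral. We
collect the derivatives of degree at most $m$ of a test function in one vector
$J$, scaled according to the step size $h$. Each vector field merely shifts
the coordinates of $J$, and the coordinates which are shifted in from outside
have size $h^{(m+1)/2}$. Hence a single application of It\^o's formula gives
\begin{equation*}
  J(X) \text{ solves a fixed linear equation with forcing }
  O(h^{(m+1)/2}).
\end{equation*}
The same holds along the cubature paths. Without the forcing the cubature
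formula is exact, and Gronwall's inequality does the rest. Treating
derivatives as new unknowns and truncating is T.~Carleman's device \cite{Car},
and the linear equation is a form of the one solved by K.-T.~Chen's series of
iterated integrals \cite{Chen}. The passage from one step to many is the usual
telescoping sum of \cite{Kus,LV}.

There is a second, independent point. The telescoping sum involves the
one-step error at \emph{every node} of the tree. In \cite{BT} this error is
estimated at the root $x$ only, and $\s_T(x)$ lists, apart from the supports
of the $X^x_s$, only the one-step trajectories issued from $x$. One must
therefore either enlarge $\s_T(x)$ or prove that the tree stays in its
closure. We treat both alternatives. The second amounts to one inclusion of
the support theorem of D.~Stroock and S.~Varadhan \cite{SV}. For mild
solutions with bounded coefficients the full support theorem is due to
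T.~Nakayama \cite{Nak}, whose proof is long. For invariance results in finite
dimension see \cite{DF,BQRT}. We prove the required inclusion from scratch,
by running the equation for a short time and then undoing the Brownian
increment with the flow of the $\beta_i$. Cancelling the noise by a change of
measure is the idea of A.~Millet and M.~Sanz-Sol\'e \cite{MS}, the use of the
flow is in the spirit of \cite{Doss,Sus}, and the control of a global error by
local means and variances is G.~Milstein's \cite{Mil}.

Section~\ref{sec:setting} fixes the notation and recalls the standard facts we
use. Section~\ref{sec:tree} contains the whole convergence proof for the
enlarged set, and is the part to be compared with the proofs of
\cite[Theorems~4.3 and~4.4]{BT}. Section~\ref{sec:support}, which has no
counterpart in \cite{BT}, proves the support property and deduces the theorem
under its original hypothesis.

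\section{Setting and assumptions}
\label{sec:setting}

Each $\dom(A^k)$ carries the graph norm
$(\sum_{i=0}^k\norm{A^iy}_H^2)^{1/2}$. It is a separable Hilbert space on
which $S$ is strongly continuous. The following hypothesis of \cite{BT} is in
force throughout.

\begin{assumption}
  \label{ass:fields}
  For every $k\geq0$, the fields $\alpha,\beta_1,\ldots,\beta_d$ restrict to
  smooth maps $\dom(A^k)\to\dom(A^k)$ whose derivatives of every order
  $\geq1$ are bounded.
\end{assumption}

Fix $T>0$ and $m\geq1$, and put
\begin{equation*}
  r=\lfloor m/2\rfloor+1,\quad V=\dom(A^r),\quad
  b=\alpha-\frac12\sum_{i=1}^d D\beta_i\cdot\beta_i,\quad \beta_0=A+b.
\end{equation*}
The norm $\norm{\cdot}$, supports and closures refer to $V$. By the basic
theory for Lipschitz coefficients \cite[Chapters~7 and~9]{DZ}, for $y\in V$
the mild equation
\begin{equation}
  \label{eq:mild}
  X^y_t=S_ty+\int_0^tS_{t-s}\alpha(X^y_s)\,ds
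  +\sum_{i=1}^d\int_0^tS_{t-s}\beta_i(X^y_s)\,dB^i_s
\end{equation}
has a unique solution with continuous paths in $V$. It is unique in law and
Markov, and for $q<\infty$ and $t$ in a bounded interval
\begin{equation}
  \label{eq:moments}
  \norm{X^y_t}_{L^q}\leq C_q(1+\norm{y}),\qquad
  \norm{X^y_t-X^z_t}_{L^q}\leq C_q\norm{y-z}.
\end{equation}
By a \emph{path} we mean a continuous $\R^d$-valued function $\omega$ of
bounded variation, and we set $\omega^0(t)=B^0_t=t$. As $b$ has linear growth
and is Lipschitz on bounded sets, Picard iteration gives a unique continuous
$V$-valued solution $Y=X^y(\omega)$ of
\begin{equation}
  \label{eq:controlled}
  Y_t=S_ty+\int_0^tS_{t-s}b(Y_s)\,ds
  +\sum_{i=1}^d\int_0^tS_{t-s}\beta_i(Y_s)\,d\omega^i(s).
\end{equation}

For $u\in V$ we have $S_tu=u+\int_0^tAS_su\,ds$ in $\dom(A^{r-1})$. Inserting
this into \eqref{eq:mild} and \eqref{eq:controlled} and applying Fubini's
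theorem, in its stochastic form for \eqref{eq:mild}, shows that both solutions
are strong solutions in $\dom(A^{r-1})$. Write $\beta_iF=DF\cdot\beta_i$. For
smooth $F:\dom(A^{r-1})\to\R$, It\^o's formula and the chain rule then read
\begin{align}
  dF(X^y_t)&=\Bigl(\beta_0F+\frac12\sum_{i=1}^d\beta_i^2F\Bigr)(X^y_t)\,dt
  +\sum_{i=1}^d\beta_iF(X^y_t)\,dB^i_t,\label{eq:ito}\\
  dF(X^y_t(\omega))&=\sum_{i=0}^d\beta_iF(X^y_t(\omega))\,d\omega^i(t).
  \label{eq:chain}
\end{align}

For a word $I=(i_1,\ldots,i_n)$ in the letters $0,\ldots,d$, let $\deg I$ be
$n$ plus the number of zeros, and let $\beta_I=\beta_{i_1}\cdots\beta_{i_n}$.
We denote by $\A_m$ the set of words of degree at most $m$, including the
empty word. If $g\in C^\infty(H;\R)$ and $I$ has $k$ zeros, then $\beta_Ig$ is
smooth on $\dom(A^k)$. Thus $\beta_Ig$ is smooth on $\dom(A^{r-1})$ when
$\deg I\leq m$, and on $V$ when $\deg I\leq m+2$. For $\Sigma\subset V$ we put
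\begin{equation*}
  \abs{g}_\Sigma=\max_{m<\deg I\leq m+2}\ \sup_{y\in\Sigma}\abs{\beta_Ig(y)}.
\end{equation*}
By continuity, $\abs{g}_\Sigma$ does not change if $\Sigma$ is replaced by its
closure.

Let $B^I_t=\int_{0\leq s_1\leq\cdots\leq s_n\leq t}\circ\,dB^{i_1}_{s_1}\cdots
\circ dB^{i_n}_{s_n}$, with $B^\emptyset_t=1$, and let $B^I_t(\omega)$ be the
same integral along a path $\omega$.

\begin{definition}
  \label{def:cubature}
  A \emph{cubature formula of degree $m$} consists of paths
  $\widetilde\omega_1,\ldots,\widetilde\omega_N$ on $[0,1]$ and positive
  weights $\lambda_1,\ldots,\lambda_N$ of sum $1$ such that
  $E(B^I_1)=\sum_l\lambda_lB^I_1(\widetilde\omega_l)$ for all $I\in\A_m$.
\end{definition}

We fix such a formula. Its paths on $[0,h]$ are
$\omega^{(h)}_l(s)=\sqrt h\,\widetilde\omega_l(s/h)$, and one step of the
method is
\begin{equation*}
  Q_hg(y)=\sum_{l=1}^N\lambda_l\,g(X^y_h(\omega^{(h)}_l)).
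\end{equation*}
Given a partition $0=t_0<\cdots<t_p=T$ with steps $h_k=t_k-t_{k-1}$, let
$\omega_{l_1,\ldots,l_p}$ be the concatenation of
$\omega^{(h_1)}_{l_1},\ldots,\omega^{(h_p)}_{l_p}$. The points
$X^x_{t_k}(\omega_{l_1,\ldots,l_p})$ are the \emph{nodes of generation $k$}.

\begin{remark}
  \label{rem:reading}
  The hypothesis of \cite{BT} is a bound on $\beta_IP_tf$. It presupposes that
  the expectations $P_tf(y)$ exist and that $P_tf\in C^\infty(H;\R)$ for
  $0\leq t\leq T$. The proof there uses this, since it applies to $P_tf$ an
  expansion for smooth functions on $H$. We read the hypothesis in the same
  way. No regularity in $t$ is assumed, and no bound in degrees $\leq m$.
\end{remark}

\section{The case of bounds along the cubature tree}
\label{sec:tree}

In this section $C$ depends only on $d$, $m$, $T$ and the lengths of the
paths $\widetilde\omega_l$. Define the shifts $L_0,\ldots,L_d$ on the finite
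dimensional space $\R^{\A_m}$ by
\begin{equation*}
  (L_iv)_I=v_{iI}\ \text{ if } iI\in\A_m,\qquad (L_iv)_I=0\ \text{ otherwise},
\end{equation*}
where $iI$ is the word $I$ preceded by the letter $i$. The product
$L_{i_n}\cdots L_{i_1}$ vanishes if $\deg(i_1,\ldots,i_n)>m$. Therefore the
linear equation
\begin{equation}
  \label{eq:linear}
  d\Gamma_s=\sum_{i=0}^dL_i\Gamma_s\circ dB^i_s,\qquad\Gamma_0=\id,
\end{equation}
is solved by the finite sum
$\Gamma_s(B)=\sum_{I\in\A_m}B^I_s\,L_{i_n}\cdots L_{i_1}$, and likewise with a
path in place of $B$. By Definition~\ref{def:cubature}, cubature is exact for
this equation:
\begin{equation}
  \label{eq:exact}
  E(\Gamma_1(B))=\sum_{l=1}^N\lambda_l\Gamma_1(\widetilde\omega_l).
\end{equation}

The set visited during one step from $y$ is
\begin{equation*}
  \mathfrak R_h(y)=\bigcup_{0\leq s<h}\bigl(\supp X^y_s\cup
  \{X^y_s(\omega^{(h)}_l):1\leq l\leq N\}\bigr).
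\end{equation*}

\begin{proposition}
  \label{prop:one-step}
  Let $g\in C^\infty(H;\R)$, $y\in V$ and $0<h\leq T$, with
  $\abs{g}_{\mathfrak R_h(y)}<\infty$. Then
  \begin{equation*}
    \abs{P_hg(y)-Q_hg(y)}\leq C\varepsilon,\qquad\text{where }
    \varepsilon=h^{(m+1)/2}\abs{g}_{\mathfrak R_h(y)}.
  \end{equation*}
\end{proposition}

\begin{proof}
  Put $J=(h^{\deg(I)/2}\beta_Ig)_{I\in\A_m}$. Every coordinate of
  \begin{equation*}
    h\beta_0J-L_0J,\qquad\sqrt h\,\beta_iJ-L_iJ,\qquad h\beta_i^2J-L_i^2J
    \qquad(1\leq i\leq d)
  \end{equation*}
  is either zero or equal to $h^{\deg(K)/2}\beta_Kg$ for a word $K$ with
  $m<\deg K\leq m+2$. So these vectors are bounded by $C\varepsilon$ on
  $\mathfrak R_h(y)$.

  Let $W_s=h^{-1/2}B_{hs}$, which is a Brownian motion. By \eqref{eq:ito}, the
  process $U_s=J(X^y_{hs})$ satisfies on $[0,1]$
  \begin{equation*}
    dU=\Bigl(L_0U+\frac12\sum_{i=1}^dL_i^2U+\rho_0\Bigr)ds
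    +\sum_{i=1}^d(L_iU+\rho_i)\,dW^i,
  \end{equation*}
  with $\abs{\rho_i}\leq C\varepsilon$ almost everywhere. For $\rho=0$ this is
  the It\^o form of \eqref{eq:linear}. Hence $\Delta=U-\Gamma(W)J(y)$ solves
  the same equation as $U$, but starts at $0$. Stopped on leaving a ball, it
  satisfies
  $E\abs{\Delta_s}^2\leq C\varepsilon^2+C\int_0^sE\abs{\Delta_\sigma}^2d\sigma$.
  Gronwall's inequality and Fatou's lemma give
  \begin{equation}
    \label{eq:random}
    E\abs{J(X^y_h)-\Gamma_1(W)J(y)}^2\leq C\varepsilon^2.
  \end{equation}

  In the same way, \eqref{eq:chain} shows that
  $U_s=J(X^y_{hs}(\omega^{(h)}_l))$ satisfies
  $dU=\sum_{i=0}^d(L_iU+\rho_i)\,d\widetilde\omega^i_l$, again with
  $\abs{\rho_i}\leq C\varepsilon$. Gronwall's inequality for the atomless
  measure $\sum_{i=0}^d\abs{d\widetilde\omega^i_l}$ gives
  \begin{equation}
    \label{eq:deterministic}
    \abs{J(X^y_h(\omega^{(h)}_l))-\Gamma_1(\widetilde\omega_l)J(y)}
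    \leq C\varepsilon.
  \end{equation}
  Now \eqref{eq:exact}, \eqref{eq:random} and \eqref{eq:deterministic} yield
  $\abs{P_hJ(y)-Q_hJ(y)}\leq C\varepsilon$. The coordinate of $J$ at the empty
  word is $g$.
\end{proof}

Let $x\in V$, and let $\mathfrak T$ be the union of the sets
$\mathfrak R_{h_k}(y)$ over $1\leq k\leq p$ and all nodes $y$ of generation
$k-1$. This is the enlarged set mentioned in the introduction.

\begin{theorem}
  \label{thm:tree}
  Let $f\in C^\infty(H;\R)$ satisfy
  $M=\sup_{0\leq t\leq T}\abs{P_tf}_{\mathfrak T}<\infty$. Then
  \begin{equation*}
    \Bigl\lvert P_Tf(x)-\sum_{l_1,\ldots,l_p}\lambda_{l_1}\cdots\lambda_{l_p}
    f(X^x_T(\omega_{l_1,\ldots,l_p}))\Bigr\rvert
    \leq CMT\max_kh_k^{(m-1)/2}.
  \end{equation*}
\end{theorem}

\begin{proof}
  Draw $l_1,\ldots,l_p$ independently according to the weights. Let $Y_k$ be
  the resulting node of generation $k$, and put $a_k=E(P_{T-t_k}f(Y_k))$. We
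  have to estimate $a_0-a_p$. By the Markov property of $X$ and uniqueness in
  \eqref{eq:controlled},
  \begin{equation*}
    a_{k-1}-a_k=E\bigl((P_{h_k}-Q_{h_k})P_{T-t_k}f(Y_{k-1})\bigr).
  \end{equation*}
  Proposition~\ref{prop:one-step} bounds this by $CMh_k^{(m+1)/2}$ in absolute
  value. Sum over $k$ and use $\sum_kh_k=T$.
\end{proof}

\begin{remark}
  The stochastic Taylor expansion is now a by-product: the coordinate of
  $\Gamma_1(W)J(y)$ at the empty word is
  $\sum_{I\in\A_m}\beta_Ig(y)B^I_h$, and \eqref{eq:random} bounds the
  remainder in $L^2$.
\end{remark}

\section{The case of bounds on the support}
\label{sec:support}

Fix $x\in V$. The set used in \cite{BT} is
\begin{equation*}
  \s_T(x)=\Sigma_T(x)\cup
  \{X^x_s(\omega^{(t)}_l):0\leq s\leq t\leq T,\ 1\leq l\leq N\},
\end{equation*}
where $\Sigma_T(x)=\bigcup_{0\leq s\leq T}\supp X^x_s$. We shall show that
$\mathfrak T$ lies in the closure of $\Sigma_T(x)$ for every partition.

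From here on, repeated indices $i,j$ are summed over $1,\ldots,d$, and
constants may depend on the equation. For $v\in\R^d$, let $\Phi_v$ be the
time-one flow of the Lipschitz field $v^i\beta_i$ on $V$. Let $\K$ be the
closure in $[0,\infty)\times V$ of $\{(t,y):y\in\supp X^x_t\}$. We use
repeatedly that $S_s\to\id$ uniformly on compact subsets of $V$ as $s\to0$.

\begin{lemma}
  \label{lem:moves}
  Let $(t,y)\in\K$. Then
  \begin{itemize}
  \item[(a)] $(t+s,X^y_s)\in\K$ almost surely, for every $s\geq0$;
  \item[(b)] $(t,\Phi_v(y))\in\K$ for every $v\in\R^d$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) The function $\varphi(t,y)=E\bigl(1\wedge\dist((t+s,X^y_s),\K)\bigr)$ is
  continuous by \eqref{eq:moments}, and $E(\varphi(t,X^x_t))=0$ by the Markov
  property. So $\varphi$ vanishes on each $\{t\}\times\supp X^x_t$, and hence
  on $\K$.

  (b) For $0<\tau\leq1$, let $Z$ solve \eqref{eq:mild} with
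  $\alpha+v^i\beta_i/\tau$ in place of $\alpha$. This only adds a constant
  drift to $B$, so by Girsanov's theorem the laws of $Z_\tau$ and $X^y_\tau$
  are equivalent. By (a), $(t+\tau,Z_\tau)\in\K$ almost surely.

  Put $u_\theta=\Phi_{\theta v}(y)$ and
  $\psi(\theta)=E\norm{Z_{\tau\theta}-u_\theta}^2$ for $0\leq\theta\leq1$.
  Subtract $u_\theta=y+\int_0^\theta v^i\beta_i(u_\sigma)\,d\sigma$ from the
  mild equation for $Z_{\tau\theta}$. The terms containing $\alpha$ and $dB$
  have second moment at most $C\tau\int_0^\theta(1+\psi)$, and the points $y$
  and $v^i\beta_i(u_\sigma)$ form a compact set. We get
  $\psi(\theta)\leq o(1)+C\int_0^\theta\psi$ as $\tau\to0$, uniformly in
  $\theta$. Thus $Z_\tau\to\Phi_v(y)$ in $L^2$, and the claim follows because
  $\K$ is closed.
\end{proof}

\begin{proposition}
  \label{prop:support}
  For every path $\omega$ on $[0,t]$ we have $(t,X^x_t(\omega))\in\K$.
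\end{proposition}

\begin{proof}
  Let $t>0$, $Y=X^x(\omega)$, $\delta=t/n$ and $z_k=Y_{k\delta}$. Let $w_k$ be
  the increment of $\omega$ over $[k\delta,(k+1)\delta]$, and let $\mu_k$ be
  $\delta$ plus the variation of $\omega$ on that interval. By continuity of
  $\omega$ and $Y$ there are numbers $\eta=\eta_n\to0$ such that
  \begin{equation}
    \label{eq:eta}
    \sqrt{\mu_k}\leq\eta,\qquad\norm{S_\sigma F(Y_s)-F(z_k)}\leq\eta
  \end{equation}
  for all $k<n$, $\sigma\in[0,\delta]$, $s\in[k\delta,(k+1)\delta]$ and
  $F\in\{\id,\alpha,b,\beta_1,\ldots,\beta_d\}$. Take $n$ so large that
  $\eta\leq1$.

  Starting from $y_0=x$, obtain $y_{k+1}$ from $y_k$ by running
  \eqref{eq:sde} over $[k\delta,(k+1)\delta]$ and then applying $\Phi_v$ with
  $v=w_k-(B_{(k+1)\delta}-B_{k\delta})$. Lemma~\ref{lem:moves} gives
  $(t,y_n)\in\K$ almost surely. It suffices to prove that
  $E\norm{y_n-z_n}^2\to0$.

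  \emph{One step.} Condition on the past up to time $k\delta$, so that $y=y_k$
  is deterministic, and restart the clock. Write $z,w,\mu$ for
  $z_k,w_k,\mu_k$, and put
  \begin{equation*}
    G=B_\delta,\quad v=w-G,\quad u_\theta=\Phi_{\theta v}(X^y_\delta),\quad
    \kappa=\norm{y-z}+\eta.
  \end{equation*}
  Then $y_{k+1}=u_1$. We write $O(c)$ for a quantity whose $L^q$-norm is at
  most $C_qc$ for every $q<\infty$, uniformly in $n,k,y$ and in the parameters
  $s\in[0,\delta]$ and $\theta\in[0,1]$. Such bounds multiply, by H\"older's
  inequality. Note that $\delta,\abs w\leq\mu\leq\sqrt\mu\,\kappa$, that
  $G,v=O(\sqrt\mu)$, and that $z$ stays in a bounded set.

  We have $X^z_s-S_sz=O(\sqrt\delta)$. With \eqref{eq:moments} and
  \eqref{eq:eta} this shows that $X^y_s-z$ and $S_\delta y-z$ are $O(\kappa)$.
  Hence $S_{\delta-s}F(X^y_s)=F(z)+O(\kappa)$ for $F=\alpha,\beta_i$, and
  \eqref{eq:mild} becomes
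  \begin{equation}
    \label{eq:run}
    X^y_\delta=S_\delta y+\delta\alpha(z)+G^i\beta_i(z)+\xi+O(\mu\kappa).
  \end{equation}
  Here $\xi=\int_0^\delta(S_{\delta-s}\beta_i(X^y_s)-\beta_i(z))\,dB^i_s$ is
  centred, and it is $O(\sqrt\mu\,\kappa)$ by Burkholder's inequality.

  Gronwall's inequality, applied to
  \begin{equation}
    \label{eq:flow}
    u_\theta=X^y_\delta+v^i\int_0^\theta\beta_i(u_\sigma)\,d\sigma,
  \end{equation}
  gives $\norm{u_\theta-z}\leq(\norm{X^y_\delta-z}+C\abs v)e^{C\abs
    v}=O(\kappa)$. So $\beta_i(u_\theta)=\beta_i(z)+O(\kappa)$, and
  \eqref{eq:run} and \eqref{eq:flow} yield
  \begin{equation*}
    u_\theta-S_\delta y=(1-\theta)G^j\beta_j(z)+O(\sqrt\mu\,\kappa).
  \end{equation*}
  The average of $D\beta_i$ over the segment from $S_\delta y$ to $u_\theta$
  is bounded and equals $D\beta_i(z)+O(\kappa)$. Consequently
  \begin{equation*}
    \beta_i(u_\theta)=\beta_i(S_\delta y)
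    +(1-\theta)G^jD\beta_i(z)\cdot\beta_j(z)+O(\sqrt\mu\,\kappa).
  \end{equation*}
  In \eqref{eq:flow} with $\theta=1$, use this expansion for the part $-G$ of
  $v$, and use $\beta_i(u_\theta)=\beta_i(z)+O(\kappa)$ for the part $w$. With
  \eqref{eq:run} we obtain
  \begin{align*}
    y_{k+1}={}&S_\delta y+\delta\alpha(z)+w^i\beta_i(z)\\
    &+\xi+G^i\bigl(\beta_i(z)-\beta_i(S_\delta y)\bigr)
    -\tfrac12G^iG^jD\beta_i(z)\cdot\beta_j(z)+O(\mu\kappa).
  \end{align*}
  The second line is $O(\sqrt\mu\,\kappa)$, and its mean is
  $\delta(b(z)-\alpha(z))+O(\mu\kappa)$. On the other hand,
  \eqref{eq:controlled} and \eqref{eq:eta} give
  \begin{equation*}
    z_{k+1}=S_\delta z+\delta b(z)+w^i\beta_i(z)+O(\mu\eta).
  \end{equation*}

  \emph{All steps.} We have shown that $e_k=y_k-z_k$ satisfies
  $e_{k+1}=S_\delta e_k+R_k+M_k$, where
  $\norm{R_k}\leq C\mu_k(\norm{e_k}+\eta)$ and the $M_k$ are martingale
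  differences with conditional second moments at most
  $C\mu_k(\norm{e_k}+\eta)^2$. Since $e_0=0$,
  \begin{equation*}
    e_k=\sum_{\nu<k}S_{(k-1-\nu)\delta}(R_\nu+M_\nu).
  \end{equation*}
  The sum $\sum_\nu\mu_\nu$ does not depend on $n$. Orthogonality for the
  $M_\nu$ and the Cauchy--Schwarz inequality for the $R_\nu$ therefore give
  \begin{equation*}
    E\norm{e_k}^2\leq C\sum_{\nu<k}\mu_\nu\bigl(E\norm{e_\nu}^2+\eta^2\bigr).
  \end{equation*}
  By the discrete Gronwall inequality, $E\norm{e_n}^2\leq C\eta^2\to0$.
\end{proof}

We can now prove the theorem of Bayer and Teichmann.

\begin{theorem}
  \label{thm:main}
  Suppose that Assumption~\ref{ass:fields} holds. Let $T>0$, $m\geq1$ and
  $x\in\dom(A^{\lfloor m/2\rfloor+1})$, and fix a cubature formula of degree
  $m$. Let $f\in C^\infty(H;\R)$ satisfy
  \begin{equation*}
    \sup_{0\leq t\leq T}\ \sup_{y\in\s_T(x)}\abs{\beta_IP_tf(y)}<\infty
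    \qquad\text{whenever } m<\deg I\leq m+2.
  \end{equation*}
  Then there is a constant $D$ such that, for every partition
  $0=t_0<\cdots<t_p=T$,
  \begin{multline*}
    \Bigl\lvert E(f(X^x_T))-\sum_{(l_1,\ldots,l_p)\in\{1,\ldots,N\}^p}
    \lambda_{l_1}\cdots\lambda_{l_p}f(X^x_T(\omega_{l_1,\ldots,l_p}))
    \Bigr\rvert\\
    \leq DT\max_{1\leq k\leq p}(t_k-t_{k-1})^{(m-1)/2}.
  \end{multline*}
  It is enough to assume the bound on the subset $\Sigma_T(x)$ of $\s_T(x)$,
  and one can take $D=C\sup_{0\leq t\leq T}\abs{P_tf}_{\Sigma_T(x)}$, where
  $C$ depends only on $d$, $m$, $T$ and the cubature formula.
\end{theorem}

\begin{proof}
  Let $y$ be a node of generation $k-1$ and let $0\leq s<h_k$. By
  Proposition~\ref{prop:support}, applied to concatenated cubature paths, $\K$
  contains $(t_{k-1},y)$ and all the points
  $(t_{k-1}+s,X^y_s(\omega^{(h_k)}_l))$. By Lemma~\ref{lem:moves}(a), it also
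  contains $\{t_{k-1}+s\}\times\supp X^y_s$. Since $t_{k-1}+s<T$, the
  definition of $\K$ shows that $\mathfrak R_{h_k}(y)$ lies in the closure of
  $\Sigma_T(x)$. Hence
  $\abs{P_tf}_{\mathfrak T}\leq\abs{P_tf}_{\Sigma_T(x)}$, and
  Theorem~\ref{thm:tree} applies.
\end{proof}

\begin{remark}
  That ordinary supports should suffice is anticipated in
  \cite[Remark~4.2]{BT}, conditionally on a support theorem. The proof above
  uses no analyticity or contractivity of $S$, and no boundedness of the
  vector fields themselves.
\end{remark}

\end{document}
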